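\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[$p$-Independence of decoupling]{A short proof of the $p$-independence of vector-valued decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-Banach space in which every adapted sum is dominated in $L^p$ by
its decoupled tangent sum, for one exponent $p\in(0,\infty)$. Cox and Veraar proved
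that the domination then holds for all exponents and for moderate functions, both for
the sums and for their maxima. We give a short, self-contained proof, based on stopping
just before the conditional probability of a large decoupled sum exceeds a threshold.
It uses no Davis decomposition, contraction principle or BMO condition. It also
improves the constant: if $X$ is a Banach space and $p,q\geq 1$, the decoupling
constants satisfy $D_q(X)\leq C\max\{p/q,q/p\}D_p(X)$ with $C$ universal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the one-sided comparison between an adapted sum and its decoupled
version, for random variables with values in a quasi-Banach space $X$. The comparison
is a basic tool of vector-valued stochastic integration, and it remains available in
spaces such as $L^1$ that lack the \textsc{umd} property \cite{CV07,CV}. We start by
fixing the terminology, which goes back to Kwapie\'n and Woyczy\'nski
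(see \cite{dlPG,KW}).

Let $(\Omega,\mathcal A,\P)$ be a complete probability space with a filtration
$(\F_k)_{k\geq0}$, where $\F_0$ is trivial, and put $\F_\infty=\sigma(\F_k:k\geq 0)$.
Let $(d_k)_{k\geq1}$ be adapted and $X$-valued. We call $(e_k)_{k\geq 1}$ a
\emph{decoupled tangent sequence} of $(d_k)_{k\geq 1}$ if the $e_k$ are conditionally
independent given $\F_\infty$ and
\[
\P(e_k\in B\,|\,\F_\infty)=\P(d_k\in B\,|\,\F_{k-1})
\]
for all $k\geq 1$ and all Borel sets $B\subseteq X$. Throughout,
$f_k=d_1+\dots+d_k$ and $g_k=e_1+\dots+e_k$, with $f_0=g_0=0$, and $g$ is called a
\emph{decoupled sum sequence} of $f$. We write $f_k^*=\max_{j\leq k}\|f_j\|$, and
similarly for other sequences.

\begin{defn}
Let $p\in(0,\infty)$. The \emph{decoupling constant} $D_p(X)\in[0,\infty]$ is the least
$D$ such that
\[
\E\|f_n\|^p\leq D^p\,\E\|g_n\|^p,\qquad n\geq 1,
\]
for all filtered probability spaces as above, all adapted sequences $f$ in
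$L^p(\Omega;X)$ and all decoupled sum sequences $g$ of $f$.
\end{defn}

For $q\in(0,\infty)$ let $F_q$ be the class of continuous non-decreasing functions
$\Phi:\R_+\to\R_+$ with $\Phi(0)=0$ and
\begin{equation}\label{eq:growth}
\Phi(st)\leq s^q\Phi(t),\qquad s\geq 1,\ t\geq 0.
\end{equation}
The main theorem of Cox and Veraar \cite[Theorem 4.1]{CV} says that if $D_p(X)<\infty$
for one $p$, then for every $q$ there is a $K$ such that, for $\Phi\in F_q$,
\[
\E\Phi(\|f_n\|)\leq K\,\E\Phi(\|g_n\|)\qquad\text{and}\qquad
\E\Phi(f_n^*)\leq K\,\E\Phi(g_n^*).
\]
In particular $D_q(X)<\infty$ for all $q$. We reprove this in full, including the
explicit bound on $K$, as Theorem \ref{thm:main}.

The difficulty is that $g$ cannot be stopped when it leaves a ball. The exit time
depends on the $e_k$, and stopping there destroys conditional independence. We stop
instead just before the \emph{conditional probability} that $g$ has left the ball
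exceeds a threshold $\eps$. This rule is predictable and needs no integrability, and by
Markov's inequality it takes effect with probability at most $\eps^{-1}$ times the
probability that $g$ leaves the ball. It leads directly to a good-$\lambda$ inequality
between $f_n^*$ and $g_n^*$, valid for every adapted sequence (Lemma
\ref{lem:goodlambda}). The theorem follows by integrating this inequality and
symmetrizing once.

\subsection*{The size of the constants}
For a Banach space $X$ and $p,q\geq1$, the estimate in \cite{CV} bounds $D_q(X)/D_p(X)$
by a multiple of $2^{p/q}q/p$. Our argument gives a multiple of $\max\{p/q,q/p\}$. The
dependence on $p$ thus drops from exponential to linear, and for $q=1$ this is optimal
up to a logarithm (Example \ref{ex:tree}). We do not address whether the constants
$D_q(X)$ stay bounded as $q\to\infty$, which Hitczenko \cite{H94} proved for $X=\R$.

\subsection*{Earlier proofs and related inequalities}
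For Banach spaces and $q>p\geq 1$ the extrapolation was obtained in \cite{CV07}; see
also the general results of Geiss \cite{Geiss}. The proof in \cite{CV} builds on the
scalar arguments of Hitczenko \cite{H94} and of Hitczenko and Montgomery-Smith
\cite{HMS}. It stops according to the conditional $p$th moment of $g$, and this moment
must afterwards be compared with $g$ itself. That comparison uses a reduction to
conditionally symmetric sequences, the Davis decomposition, a reverse Kolmogorov
inequality and a contraction principle. Cox and Geiss \cite[Appendix B]{CG} give a
separate proof for dyadic martingales in Banach spaces. For conditionally symmetric
tangent processes in \textsc{umd} spaces, where the comparison process can be stopped
directly, good-$\lambda$ inequalities with truncated jumps appear in
\cite[Section 5]{Y} and \cite[Section 3]{BY}.

Our ingredients have classical sources. The good-$\lambda$ method is due to Burkholder
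and Gundy (see \cite{B73}). Replacing moments by quantiles is familiar from the
John--Str\"omberg theory of BMO \cite{Str} and from \cite{Geiss}. Lemma \ref{lem:HJ} is
a form of Hoffmann-J\o rgensen's inequality \cite{HJ}, and Lemma \ref{lem:switch} is a
variant of L\'evy's reflection argument. The estimate \eqref{eq:jumps} is a version of
the comparison of maximal terms of tangent sequences \cite{H88}, and symmetrizing by
$d_k-e_k$ is standard \cite[Section 6.4]{dlPG}. The contribution of this note is the
stopping rule above and the resulting shortcut. Apart from the existence of regular
conditional distributions, everything needed for Theorem \ref{thm:main} is proved below.

\section{Random sums in quasi-Banach spaces}\label{sec:sums}

As in \cite{CV}, random variables are Borel measurable and separably valued, and $X$ is
\emph{$r$-normable} for some $r\in(0,1]$, meaning that
$\|x+y\|^r\leq\|x\|^r+\|y\|^r$. By the Aoki--Rolewicz theorem every quasi-Banach space
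has an equivalent quasi-norm of this kind. Fix $\rho\in(0,r]$ and put
$|x|=\|x\|^\rho$. Then
\[
|x+y|\leq|x|+|y|,\qquad |-x|=|x|.
\]
Our arguments never use homogeneity, so this notation lets us treat all quasi-Banach
spaces as if they were normed. \emph{In this section and the next, maximal functions
are taken with respect to $|\cdot|$.}

Fix $n$ and an adapted sequence $d_1,\dots,d_n$, and set $d_k=e_k=0$ for $k>n$. Passing
to a closed subspace, we may assume that $X$ is separable, hence Polish. Then $d_k$ has
a regular conditional distribution $\mu_k(\omega,\cdot)$ given $\F_{k-1}$, which is an
$\F_{k-1}$-measurable kernel \cite[Theorem 6.3]{Kal}. The definition of a decoupled
tangent sequence says precisely that
\[
\P_\omega:=\mu_1(\omega,\cdot)\otimes\dots\otimes\mu_n(\omega,\cdot)
\]
is the conditional law of $(e_1,\dots,e_n)$ given $\F_\infty$. This determines the joint
law of $f$ and $g$. We may therefore work on $\Omega\times X^n$, with the completion of
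the measure $\P(d\omega)\P_\omega(dx)$, and take $e_k(\omega,x)=x_k$. We denote this
measure by $\P$ again, and we write $\E_\omega$ for integration in $x$ with respect to
$\P_\omega$. Thus $\E=\E\E_\omega$, and under each $\P_\omega$ the $e_k$ are independent.
Let $\G_k=\sigma(\F_k,e_1,\dots,e_k)$.

\begin{lemma}\label{lem:tangent}
In this setting the following hold.
\begin{enumerate}
\item[(i)] If $v_k$ is $\{0,1\}$-valued and $\F_{k-1}$-measurable and $\phi:X\to X$ is
Borel, then $(v_k\phi(e_k))_k$ is a decoupled tangent sequence of $(v_k\phi(d_k))_k$.
\item[(ii)] Let $h$ be a decoupled sum sequence of $f-g$ with respect to $(\G_k)_k$.
Then $h$ has the law of $g-g'$, where, given $\omega$, the sequence $g'$ is an
independent copy of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under $\P_\omega$ the variables $v_k\phi(e_k)$ are independent. The law of the $k$th
one is the image of $\mu_k(\omega,\cdot)$ under $x\mapsto v_k(\omega)\phi(x)$, which is
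also the conditional law of $v_k\phi(d_k)$ given $\F_{k-1}$.

(ii) Let $\psi$ be bounded and $\G_{k-1}$-measurable. Then $\psi$ is independent of $e_k$
under $\P_\omega$, and $\omega\mapsto\E_\omega\psi$ is $\F_{k-1}$-measurable. Hence, for
Borel sets $B$ and $C$,
\[
\E[\psi\one_B(d_k)\one_C(e_k)]=\E[\one_B(d_k)\mu_k(C)\E_\omega\psi]
=\E[\psi\,\mu_k(B)\mu_k(C)].
\]
So the conditional law of $d_k-e_k$ given $\G_{k-1}$ is the image $\nu_k$ of
$\mu_k\otimes\mu_k$ under $(x,y)\mapsto x-y$. The differences of $h$ therefore have the
law $\E[\nu_1\otimes\dots\otimes\nu_n]$, and so do the differences of $g-g'$.
\end{proof}

In the next two lemmas $\xi_1,\dots,\xi_n$ are independent $X$-valued random variables,
$S_k=\xi_1+\dots+\xi_k$, and $t>0$. We use the truncation
\[
[x]=x\one_{\{|x|\leq 2t\}}.
\]

\begin{lemma}\label{lem:HJ}
Let $p\geq1$ and suppose that $\P(S_n^*>t)\leq\eps<1$. Then the variables
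$Z_i=\big|\sum_{i<k\leq n}[\xi_k]\big|$ satisfy
\[
\|Z_i\|_p\leq\frac{4t}{1-\eps^{1/p}},\qquad 0\leq i\leq n.
\]
\end{lemma}

\begin{proof}
Let $M=\max_i\|Z_i\|_p$, which is finite. Fix $i$ and let $\tau$ be the first $j>i$ with
$\big|\sum_{i<k\leq j}[\xi_k]\big|>2t$, or $\tau=\infty$ if there is none. On
$\{S_n^*\leq t\}$ no term is truncated and $|S_j-S_i|\leq 2t$ for all $j$. Hence
$\P(\tau<\infty)\leq\eps$. Since each term has size at most $2t$,
\[
Z_i\leq 4t+\sum_{i<j\leq n}\one_{\{\tau=j\}}Z_j .
\]
As $Z_j$ is independent of $\{\tau=j\}$, the last sum has $L^p$-norm at most
$\eps^{1/p}M$. Thus $M\leq 4t+\eps^{1/p}M$.
\end{proof}

\begin{lemma}\label{lem:switch}
If $S'$ is an independent copy of $S$, then
\[
\P\big((S-S')_n^*>2t\big)\leq 2\,\P(|S_n|>t).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ with $|S_k-S_k'|>2t$, or $\tau=n$ if there is none, and put
$T=S_\tau+(S_n'-S'_\tau)$. The event $\{\tau=k\}$ depends only on the first $k$ terms of
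the two sums, so $T$ has the law of $S_n$. Since $T-S_n'=S_\tau-S_\tau'$, the event in
question implies that $|T|>t$ or $|S_n'|>t$.
\end{proof}

\section{Extrapolation estimates}\label{sec:extra}

In this section we assume that $p\geq 1$ and $D\geq1$ are such that
\begin{equation}\label{eq:H}
\E|f_n|^p\leq D^p\,\E|g_n|^p
\end{equation}
for all $n$ and all bounded adapted $f$, on any filtered probability space. In the two
statements below, $f$ is an arbitrary adapted sequence and $g$ is a decoupled sum
sequence of $f$.

\begin{lemma}\label{lem:goodlambda}
For all $\lambda,s,t>0$ and $\eps\in(0,1)$,
\[
\P(f_n^*>\lambda+2t+s)\leq
\Big(\frac{4Dt}{(1-\eps^{1/p})s}\Big)^p\,\P(f_n^*>\lambda)
+\frac{\P(g_n^*>t)}{\eps(1-\eps)}.
\]
\end{lemma}

\begin{proof}
Define
\[
A_k=\{\omega:\ \P_\omega(g_k^*>t)\leq\eps\},\qquad 1\leq k\leq n.
\]
These sets decrease, and $A_k\in\F_{k-1}$ because $\P_\omega(g_k^*>t)$ involves only
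$\mu_1,\dots,\mu_k$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\P(A_n^c)\leq\eps^{-1}\P(g_n^*>t).
\end{equation}
On $A_k$ we have $\P_\omega(g_{k-1}^*\leq t)\geq1-\eps$. Using tangency and then
independence under $\P_\omega$, we get
\begin{equation}\label{eq:jumps}
\begin{aligned}
\P(A_n\cap\{d_n^*>2t\})
&\leq\sum_{k=1}^n\E\big[\one_{A_k}\P_\omega(|e_k|>2t)\big]\\
&\leq\frac1{1-\eps}\sum_{k=1}^n\P(g_{k-1}^*\leq t,\ |e_k|>2t)
\leq\frac{\P(g_n^*>t)}{1-\eps}.
\end{aligned}
\end{equation}
The last step holds because on the $k$th event in the sum, $|g|$ first exceeds $t$ at
time $k$.

It remains to bound the probability of
$E=A_n\cap\{d_n^*\leq 2t\}\cap\{f_n^*>\lambda+2t+s\}$. Put
\[
v_k=\one_{A_k}\one_{\{\lambda<f_{k-1}^*\leq\lambda+2t+s\}},\qquad
U=\sum_{k=1}^nv_k[d_k],\qquad W=\sum_{k=1}^nv_k[e_k].
\]
For fixed $\omega$, the set $\{k:v_k=1\}$ is either empty or an interval
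$\{i+1,\dots,j\}$. In the second case $f_n^*>\lambda$ and $\omega\in A_j$, so Lemma
\ref{lem:HJ} applies to $e_1,\dots,e_j$ under $\P_\omega$. In both cases
\[
\E_\omega|W|^p\leq\Big(\frac{4t}{1-\eps^{1/p}}\Big)^p\one_{\{f_n^*>\lambda\}}.
\]
On $E$ we have $U=f_j-f_i$, where $i$ and $j$ are the first times at which $|f|$ exceeds
$\lambda$ and $\lambda+2t+s$, respectively. Moreover $|f_i|\leq\lambda+2t$ on $E$, so
$|U|>s$ there. By Lemma \ref{lem:tangent}(i) we may apply \eqref{eq:H} to the bounded
sums $U$ and $W$, and therefore
\[
s^p\,\P(E)\leq\E|U|^p\leq D^p\,\E|W|^p
\leq\Big(\frac{4Dt}{1-\eps^{1/p}}\Big)^p\P(f_n^*>\lambda).
\]
Adding \eqref{eq:markov} and \eqref{eq:jumps} to this bound for $\P(E)$ completes the
proof.
\end{proof}

\begin{prop}\label{prop:Phi}
Let $q\in(0,\infty)$ and $\Phi\in F_q$. Then
\[
\E\Phi(f_n^*)\leq K\,\E\Phi(g_n^*)\qquad\text{and}\qquad
\E\Phi(|f_n|)\leq K\,\E\Phi(|g_n|),
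\]
where $K=17\big(150\cdot2^{1/p}D\,\frac{(p+q)^2}{pq}\big)^q$.
\end{prop}

\begin{proof}
Since $\min\{\Phi,N\}\in F_q$ for every $N>0$, monotone convergence allows us to assume
that $\Phi$ is bounded. Recall that $\E\Phi(\zeta)=\int_0^\infty\P(\zeta>\lambda)\,
d\Phi(\lambda)$ for $\zeta\geq0$.

\emph{The maximal inequality.} Put $a=1+p/q$ and $b=1+q/p$, so that
\[
\tfrac1a+\tfrac1b=1,\qquad a^q\leq \ee^p,\qquad b^p\leq \ee^q,\qquad
ab=\tfrac{(p+q)^2}{pq}.
\]
With $c=2^{1/p}\ee aD\geq 2$, apply Lemma \ref{lem:goodlambda} to
\[
\eps=\tfrac12b^{-p},\qquad t=\frac{(a-1)\lambda}{5c},\qquad s=4ct .
\]
Then $\lambda+2t+s\leq a\lambda$, $\ 1-\eps^{1/p}\geq1/a$ and
$1/(\eps(1-\eps))\leq4\ee^q$. Writing $B=\lambda/t=5\cdot 2^{1/p}\ee bD\geq 1$, we obtain
\[
\P(f_n^*>a\lambda)\leq\tfrac12\ee^{-p}\,\P(f_n^*>\lambda)+4\ee^q\,\P(Bg_n^*>\lambda),
\qquad\lambda>0.
\]
Integrating against $d\Phi(\lambda)$ and using \eqref{eq:growth} gives
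\[
\E\Phi(f_n^*)\leq a^q\,\E\Phi(f_n^*/a)
\leq\tfrac12\E\Phi(f_n^*)+4(\ee aB)^q\,\E\Phi(g_n^*).
\]
Hence
\begin{equation}\label{eq:max}
\E\Phi(f_n^*)\leq K_0\,\E\Phi(g_n^*),\qquad K_0=8\big(5\ee^2\,2^{1/p}abD\big)^q .
\end{equation}

\emph{The inequality for the sums.} Apply \eqref{eq:max} to the $(\G_k)_k$-adapted
sequence $f-g$. By Lemma \ref{lem:tangent}(ii), and by Lemma \ref{lem:switch} under each
$\P_\omega$,
\[
\E\Phi\big((f-g)_n^*\big)\leq K_0\,\E\Phi\big((g-g')_n^*\big)
\leq 2K_0\,\E\Phi(2|g_n|)\leq 2^{q+1}K_0\,\E\Phi(|g_n|).
\]
Since $|f_n|\leq2\max\{|f_n-g_n|,|g_n|\}$, it follows that
\[
\E\Phi(|f_n|)\leq 2^q(2^{q+1}K_0+1)\,\E\Phi(|g_n|).
\]
Finally, $K_0\geq8$ and $20\ee^2<150$, so
$K_0\leq 2^q(2^{q+1}K_0+1)\leq\frac{17}8\,4^qK_0\leq K$.
\end{proof}

\section{$p$-Independence and bounds for the constant}

From here on, maximal functions are again taken with respect to $\|\cdot\|$.

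\begin{thm}\label{thm:main}
Let $X$ be an $r$-normable quasi-Banach space with $D_p(X)<\infty$ for some
$p\in(0,\infty)$. Let $q\in(0,\infty)$ and $\Phi\in F_q$. Then for every adapted
$X$-valued sequence $f$, every decoupled sum sequence $g$ of $f$ and every $n\geq1$,
\begin{equation}\label{eq:main}
\E\Phi(\|f_n\|)\leq K\,\E\Phi(\|g_n\|)\qquad\text{and}\qquad
\E\Phi(f_n^*)\leq K\,\E\Phi(g_n^*),
\end{equation}
where
\begin{equation}\label{eq:K}
K=17\cdot2^{q/p}\Big(\frac{150\,(p+q)^2}{pq}\Big)^{q/\rho}D_p(X)^q,
\qquad\rho=\min\{r,p\}.
\end{equation}
In particular, $D_q(X)\leq K^{1/q}<\infty$. If $X$ is a Banach space (so $r=1$) and
$p\geq1$, then for all $q\in(0,\infty)$
\begin{equation}\label{eq:CVconst}
K\leq \ee^q\,2^{\frac{3q}p+p+7q+7}D_p(X)^q\big(\tfrac qp\big)^q,\qquad
D_q(X)\leq \ee\,2^{\frac3p+\frac pq+7+\frac7q}D_p(X)\tfrac qp .
\end{equation}
\end{thm}

The bounds \eqref{eq:CVconst} are those of \cite[Theorem 4.1]{CV}. No integrability is
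assumed in \eqref{eq:main}, where the expectations take values in $[0,\infty]$.

\begin{proof}
We may assume that $X\neq\{0\}$. Deterministic sequences then show that $D_p(X)\geq1$.
For $|x|=\|x\|^\rho$, assumption \eqref{eq:H} holds with exponent $p/\rho\geq1$ and
constant $D_p(X)^\rho$. The function $u\mapsto\Phi(u^{1/\rho})$ belongs to $F_{q/\rho}$.
Proposition \ref{prop:Phi}, applied with these data, is exactly \eqref{eq:main} with the
constant \eqref{eq:K}. The choice $\Phi(u)=u^q$ gives $D_q(X)\leq K^{1/q}$.

Now let $\rho=1$ and put $y=p/q$. The function $(1+y)^22^{-y}$ attains its maximum over
$y>0$ at $1+y=2/\ln2$, and this maximum is $8/(\ee\ln2)^2<2.3$. Since
$150\cdot2.3<2^7\ee$, we find
\[
\frac{150\,(p+q)^2}{pq}=150\,(1+y)^2\,\frac qp\leq 2^7\ee\,2^{p/q}\,\frac qp .
\]
Inserting this in \eqref{eq:K} and using $17\leq 2^7$ proves \eqref{eq:CVconst}.
\end{proof}

For a Banach space $X$ and $p,q\geq1$, formula \eqref{eq:K} yields
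\begin{equation}\label{eq:linear}
D_q(X)\leq C\max\{p/q,\,q/p\}\,D_p(X)
\end{equation}
with a universal constant $C$. We close with an example showing that, for $q=1$, the
factor $p$ in \eqref{eq:linear} can be improved by at most a logarithm. It is in the
spirit of Garling's proof that decoupling fails in $c_0$ \cite{Gar}.

\begin{example}\label{ex:tree}
Let $n\geq2$ and $X=\ell^\infty(\{1,\dots,n\}^n)$. Let
$\eta_1,\dots,\eta_n,\eta_1',\dots,\eta_n'$ be independent and uniformly distributed on
$\{1,\dots,n\}$, and let $\F_k=\sigma(\eta_1,\dots,\eta_k)$. Let $d_k$ be the indicator
of the set of words beginning with $\eta_1\dots\eta_k$, and let $e_k$ be the indicator of
the set of words beginning with $\eta_1\dots\eta_{k-1}\eta_k'$. Then $(e_k)_k$ is a
decoupled tangent sequence of $(d_k)_k$, and $\|f_n\|=n$. The $e_k$ with
$\eta_k'\neq\eta_k$ have disjoint supports, so
\[
\E\|g_n\|\leq1+\E\,\#\{k:\eta_k'=\eta_k\}=2.
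\]
Hence $D_1(X)\geq n/2$.

Now take $p=n\log_2n$. As $\dim X=2^p$, we have
$\|x\|\leq\|x\|_{\ell^p}\leq2\|x\|$. By Hitczenko's theorem \cite{H94}, the number
$D_\R=\sup_{u\geq1}D_u(\R)$ is finite. Applying the scalar inequality in each coordinate,
as in \cite[Section 4]{CV}, gives $D_p(X)\leq2D_\R$. Consequently
\[
\frac{D_1(X)}{D_p(X)}\geq\frac{n}{4D_\R}\geq\frac{p}{4D_\R\log_2p}.
\]
\end{example}

\end{document}
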